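\documentclass[12pt]{elsarticle}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{frontmatter}
\title{On the minimum size of $K_k$-saturated graphs with sublinear maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_k(n,D)$ be the least number of edges in a $K_k$-saturated graph with $n$ vertices and maximum degree at most $D$. Hajnal proposed the study of this function. We determine its asymptotics for every fixed $k\ge3$ in the range $(1+\varepsilon)\sqrt{(k-2)n}\le D=o(n)$. If $D/\sqrt n\to\infty$, then $F_k(n,D)\sim(k-2)n^2/D$, which for $k=3$ closes the constant-factor gap left by F\"uredi and Seress. If $D\sim c\sqrt{(k-2)n}$ with $c>1$, then $F_k(n,D)/n^{3/2}$ tends to an explicit piecewise algebraic function of $c$.
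\end{abstract}

\begin{keyword}
saturated graph; maximal triangle-free graph; maximum degree; polarity graph; maximal arc
\MSC[2020] 05C35\sep 05B25\sep 51E21
\end{keyword}
\end{frontmatter}

\section{Introduction}

In what follows, $k\ge3$ is a fixed integer and $t=k-2$. We write $\F_q$ for the field of order $q$ and $PG(2,q)$ for the projective plane over it.

A graph is \emph{$K_k$-saturated} if it contains no $K_k$, but joining any two non-adjacent vertices creates one. For $k=3$ these are the maximal triangle-free graphs. Erd\H{o}s, Hajnal and Moon \cite{EHM} found the sparsest $K_k$-saturated graph of order $n$; it has $t$ vertices adjacent to all others. Hajnal \cite{H65} asked what happens when large degrees are forbidden. Accordingly, let $F_k(n,D)$ be the least number of edges in a $K_k$-saturated graph of order $n$ and maximum degree at most $D$. Two non-adjacent vertices have at least $t$ common neighbours, so $D\ge(1-o(1))\sqrt{tn}$ is necessary.

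The problem is well understood when $D$ is proportional to $n$. F\"uredi and Seress \cite{FS} proved that $F_3(n,\alpha n)/n$ converges for all $\alpha>0$ outside a sequence tending to $0$; see also \cite{EH}. Alon, Erd\H{o}s, Holzman and Krivelevich \cite{AEHK} extended this to all $k$ and found the behaviour of the limit as $\alpha\to0$.

Less is known when $D=o(n)$. For $D=\alpha n^{\delta}$ with $1/2<\delta<1$, the bounds on $F_3(n,D)$ in \cite{FS} differ by a constant factor. Saturated graphs with degrees of order $\sqrt n$ were constructed in \cite{HS,FS,AEHK}; the maximum degree is $(2/\sqrt3+o(1))\sqrt n$ for $k=3$ in \cite{FS}, and at most $2k\sqrt n$ in \cite{AEHK}. Since a saturated graph has diameter two, the following bounds of Erd\H{o}s and R\'enyi apply to it.

\begin{lemma}[\cite{ER}; see also \cite{ERS}]\label{ERbound}
A graph of order $n$, diameter two and maximum degree $D$ has at least $n(n-1)/(2D)$ edges. If $D^2>8n$, it has at least $n(n-1)/(D+8n/D)$ edges.
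\end{lemma}

The graphs that come close to these bounds are built from projective planes and contain many triangles. The main difficulty in Hajnal's problem is to retain their efficiency while excluding $K_k$.

We solve the problem asymptotically for $(1+\varepsilon)\sqrt{tn}\le D=o(n)$. Theorem~\ref{thm:large} and Theorem~\ref{thm:critical} state that
$$
F_k(n,D)\sim
\begin{cases}
tn^2/D & \text{if } D/\sqrt n\to\infty \text{ and } D/n\to0,\\[1mm]
\frac12\gamma(c)\sqrt t\,n^{3/2} & \text{if } D/\sqrt{tn}\to c\in(1,\infty),
\end{cases}
$$
where $\gamma$ is given by \eqref{gamma}. Both upper bounds rest on Theorem~\ref{thm:transfer}. It turns a graph in which every two vertices have a common neighbour into large $K_k$-saturated graphs with the same normalised degrees.

Section~\ref{prelim} collects definitions and describes $\gamma$. The lower bounds are proved in Section~\ref{lower}. In Section~\ref{covering} we construct graphs with the optimal degree distribution, and in Section~\ref{transfer} we make them saturated. Section~\ref{final} combines these results.

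\section{Preliminaries}\label{prelim}

\subsection{Blow-ups of saturated graphs}

A pair of distinct non-adjacent vertices is \emph{closed} if its common neighbourhood contains a $K_t$, and \emph{open} otherwise. A $K_k$-free graph is saturated precisely when it has no open pair. A \emph{blow-up} replaces each vertex by a non-empty independent set and each edge by a complete bipartite graph. The next observation is standard.

\begin{lemma}\label{blowup}
If $G$ is $K_k$-saturated and no vertex is adjacent to all others, then every blow-up of $G$ is $K_k$-saturated.
\end{lemma}
\begin{proof}
The clique number does not change, and copies of a closed pair form a closed pair. Every vertex of $G$ lies in a closed pair, so its neighbourhood contains a $K_t$. Hence two copies of one vertex also form a closed pair.
\end{proof}

\subsection{Covering graphs and maximal arcs}

A \emph{covering graph} is a finite graph, possibly with loops, in which any two vertices, equal or not, have a common neighbour. A vertex with a loop is its own neighbour, and the degree is the number of neighbours. A set $W$ of vertices is a \emph{core} if the common neighbour can always be chosen in $W$.

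The basic example is the polarity graph $\Pi_p$ of \cite{ER,ERS}, where $p$ is a prime. Its vertices are the $p^2+p+1$ points of $PG(2,p)$, and two points are adjacent if they are orthogonal. It is $(p+1)$-regular and has $p+1$ loops.

We also need Denniston's maximal arcs.

\begin{lemma}[\cite{D69}]\label{Denniston}
Let $2\le\kappa<p$ be powers of $2$. Then $PG(2,p)$ contains a non-empty set $\mathcal K$ which meets every line in $0$ or $p/\kappa$ points.
\end{lemma}

Counting along the lines through a point shows that $|\mathcal K|=(p+1-\kappa)p/\kappa$, and that every point outside $\mathcal K$ lies on exactly $\kappa$ lines missing $\mathcal K$.

\subsection{The function $\gamma$}

For $c>1$, put
$$
\varphi(x)=x(c-x)^2,\qquad \psi(x)=c(2cx-1-x^2).
$$
On $[0,c]$, the function $\psi$ increases, while $\varphi$ increases up to $c/3$ and then decreases. The difference $\varphi(x)-\psi(x)=x^3-cx^2-c^2x+c$ decreases on $[0,c]$, is positive at $0$ and is negative at $1/c$. Let $x_0\in(0,1/c)$ be its root. Let $c_1=2\cos(2\pi/9)=1.532\ldots$ be the only root of $c^3-3c+1$ exceeding $1$, and let $c_2=\sqrt{27/11}=1.566\ldots$\,. Define
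\begin{equation}\label{gamma}
\gamma(c)=
\begin{cases}
1 & \text{if } 1<c\le c_1,\\
c-x_0(c-x_0)^2 & \text{if } c_1\le c\le c_2,\\
c-4c^3/27 & \text{if } c_2\le c\le\sqrt3,\\
2/c-1/c^3 & \text{if } c\ge\sqrt3.
\end{cases}
\end{equation}

\begin{lemma}\label{gammaprop}
The following statements hold.\\
{\rm (1)} We have $x_0\ge c/3$ if and only if $c\le c_2$, and $x_0\ge c-1$ if and only if $c\le c_1$.\\
{\rm (2)} If $c\ge c_1$, then $\gamma(c)=c-\max\{\varphi(x):x_0\le x\le1/c\}$.\\
{\rm (3)} The function $\gamma$ is continuous, and $\gamma(c)\le\min\{1,\,2/c-1/c^3\}$.
\end{lemma}
\begin{proof}
The values of $\varphi-\psi$ at $c/3$ and at $c-1$ are $c-11c^3/27$ and $-(c^3-3c+1)$, which gives (1). In the last three cases of \eqref{gamma}, the maximum in (2) is therefore attained at $x_0$, $c/3$ and $1/c$, respectively. This proves (2). Continuity follows, since $x_0=c-1=\varphi(c-1)$ when $c=c_1$.

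The quantity $1-2/c+1/c^3=(c-1)(c^2-c-1)/c^3$ is negative for $c\le c_1$ and positive for $c\ge\sqrt3$, which gives the inequality in (3) for these $c$. For the other $c$, the maximum in (2) is at least $\varphi(1/c)$, and by (1) it is at least $\varphi(c-1)$.
\end{proof}

\section{Lower bounds on the number of edges}\label{lower}

When $D$ is much larger than $\sqrt n$, it suffices to count paths of length two, as for Lemma~\ref{ERbound}.

\begin{proposition}\label{lowlarge}
If $D/\sqrt n\to\infty$ and $D/n\to0$, then $F_k(n,D)\ge(t-o(1))n^2/D$.
\end{proposition}
\begin{proof}
Consider a $K_k$-saturated graph with maximum degree at most $D$ and $e\le2tn^2/D$ edges. Fix $\varepsilon>0$ and let $L$ be the set of vertices of degree less than $\varepsilon D$. Only $O(e/D)=o(n)$ vertices lie outside $L$, so $L$ contains $(1-o(1))n^2$ ordered non-adjacent pairs. If $d_L(w)$ is the number of neighbours of $w$ in $L$, then
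$$
(t-o(1))n^2\le\sum_w d_L(w)^2\le D\sum_{w\notin L}d_L(w)+\varepsilon D\sum_{w\in L}d_L(w)\le(1+2\varepsilon)De. \qedhere
$$
\end{proof}

When $D$ is of order $\sqrt n$, we test two non-negative matrices against functions of the degrees.

\begin{proposition}\label{lowcritical}
Let $c>1$. A $K_k$-saturated graph of order $n$ and maximum degree at most $(c+o(1))\sqrt{tn}$ has average degree at least $(\gamma(c)-o(1))\sqrt{tn}$.
\end{proposition}
\begin{proof}
For functions on the vertex set, put $\ip fg=\frac1n\sum_vf(v)g(v)$. Let $M$ be the adjacency matrix divided by $\sqrt{tn}$, and let $J$ have all entries $1/n$. Let $P$ have entry $1/n$ at equal or adjacent pairs and $0$ elsewhere. Saturation implies that the symmetric matrix $L=M^2+P-J$ has non-negative entries. Hence $\rho=L1\ge0$, and $\ip w{Lw}\le\ip\rho{w^2}$ for every $w$. The row sums of $P$ are $o(1)$. Put
$$
d=M1,\quad A=\ip d1,\quad f=d-A,\quad V=\|f\|^2,\quad R=\ip\rho1,\quad\beta=c-A.
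$$
Suppose that, along some sequence of graphs, $A$ tends to a limit smaller than $\gamma(c)$. All functions below are uniformly bounded, and we pass to a subsequence along which all the scalars converge. Relations between scalars refer to their limits, and relations between functions hold up to a uniform error $o(1)$. In particular,
\begin{equation}\label{schur}
\|Mw\|^2\le\ip\rho{w^2}+\ip w1^2.
\end{equation}

We have $A<1$ and $R=A^2+V-1\ge0$, so $V>R\ge0$. From $1+\rho=Md\le cd$ we get $d\ge1/c$. Thus $A\ge1/c$, and $|f|\le\beta$ because $c+1/c>2A$. Write
$$
\rho=R+\tau f+z,\qquad \zeta=\|z\|^2/V,\qquad\sigma=\beta R/V,
$$
where $z$ is orthogonal to $1$ and $f$. Then $0\le\sigma<\beta$ and
\begin{equation}\label{basic}
Mf=1+\rho-Ad=V+(\tau-A)f+z,\qquad V(\beta-\sigma)=\beta(1-A^2).
\end{equation}
The inequality $\ip\rho{\beta-f}\ge0$ says that $\tau\le\sigma$. Applying \eqref{schur} to $f$ gives
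\begin{equation}\label{second}
V+(A-\tau)^2+\zeta\le\beta\sigma.
\end{equation}

Since $\beta-f\ge0$, we have $\ip{\beta-f}{M(\beta-f)}\ge0$, and so $V(2\beta+A-\sigma)\le\beta^2A$. Multiplying by $(\beta-\sigma)/\beta$ and using \eqref{basic}, we obtain $\beta\le(cA-1)(c-\sigma)$. If $\sigma\ge1/c$, this yields $A\ge2/c-1/c^3\ge\gamma(c)$, a contradiction. Therefore $\tau\le\sigma<1/c\le A$. By \eqref{basic} and \eqref{second},
\begin{equation}\label{phi}
\varphi(\sigma)-\beta=(\beta-\sigma)\big(\beta\sigma-V-(A-\sigma)^2\big)\ge0.
\end{equation}
Thus $\beta\le4c^3/27$, and $\beta\le\varphi(1/c)$ if $c\ge\sqrt3$. This contradicts $A<\gamma(c)$ whenever $c\ge c_2$. Also, $\sigma<\beta\le\varphi(\sigma)$ forces $0<\sigma<c-1$. If $c\le3/2$, then $c-1\le c/3$ and $\beta<\varphi(c-1)=c-1$, contrary to $A<1$.

From now on let $3/2<c<c_2$. We claim that
\begin{equation}\label{psi}
\beta\le\psi(\sigma).
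\end{equation}
This suffices. If $c\le c_1$, it gives $\beta<\psi(c-1)=c^3-2c\le c-1$. If $c>c_1$, then $x_0\ge c/3$, and so $\beta\le\min\{\varphi(\sigma),\psi(\sigma)\}\le\varphi(x_0)$. Both conclusions contradict $A<\gamma(c)$.

To prove \eqref{psi}, we first record some numerical bounds. From $\beta\le4c^3/27$ we get $\sigma<\beta<0.57$ and $A>0.99$. Then \eqref{second} gives $\tau>0$. With $H(x)=\beta\sigma-1+2Ax-x^2$, inequality \eqref{second} reads $R+\zeta\le H(\tau)$, and
$$
0\le H(\tau)\le H(\sigma)=(c+A)\sigma-1-\sigma^2<2.57\sigma-1-\sigma^2.
$$
Hence $\sigma>0.47$, $R<0.15$ and $A\sigma/\beta>0.8$.

Let $\kappa=0.64$ and $\rho_0=R+\tau f$, so that $|\rho_0|<0.5$. Put
$$
h=\min\{\rho,\kappa\},\qquad g=\rho-h,\qquad w=h-\rho_0=z-g.
$$
Wherever $g>0$, we have $0<w<2\kappa$ and $M\rho_0=Rd+\tau(1+\rho-Ad)>0$. It follows that $\|w\|\le\|z\|$ and $\ip w{M\rho_0}\le\ip z{M\rho_0}=\tau\zeta V$. The proportion of vertices with $g>0$ is at most $R/\kappa<\kappa$, so $\ip w1^2=\ip g1^2\le\kappa\|g\|^2$. Moreover, $\rho w^2+\kappa g^2\le\kappa z^2$ at every vertex: this is clear if $g=0$, and otherwise the two sides differ by $gw(2\kappa-w)\ge0$. Now \eqref{schur} gives $\|Mw\|^2\le\kappa\|z\|^2$, whence $\ip w{Mw}\le0.8\,\zeta V$. Since $h\ge0$,
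$$
0\le\ip h{Mh}\le R^2A+2R\tau V+\tau^2(\tau-A)V+(2\tau+0.8)\zeta V.
$$
Dividing by $V$ and using $R/V=\sigma/\beta$, we see that the function
$$
\Theta(x)=(A\sigma/\beta+2x)H(x)-x^2(A-x)
$$
is non-negative at $\tau$. On $[\tau,\sigma]$ we have $H\ge0$, and so $\Theta'(x)\ge4x(A-x)-2Ax+3x^2=x(2A-x)>0$. Therefore $\Theta(\sigma)\ge0$. Finally, $H(\sigma)=\psi(\sigma)/c-\beta\sigma$ gives $\Theta(\sigma)=\sigma(\psi(\sigma)/\beta-1)$, and \eqref{psi} follows.
\end{proof}

\section{Covering graphs with two vertex types}\label{covering}

Here we construct covering graphs whose degrees match Proposition~\ref{lowcritical}. The first ingredient is an efficient intersecting family whose members can be confined to a set of prescribed density.

\begin{lemma}\label{family}
Let $0<\varepsilon<\theta<1$. There are finite sets $\Omega_0\subset\Omega$ with $\theta-\varepsilon<|\Omega_0|/|\Omega|<\theta$, a family $\mathcal F$ of pairwise intersecting $r$-subsets of $\Omega$ with $r^2\le(1+\varepsilon)|\Omega|$, and probability distributions $\mu,\nu$ on $\mathcal F$ with the following property. Each element of $\Omega$ lies in a $\mu$-random member with probability $r/|\Omega|$, and each element of $\Omega_0$ lies in a $\nu$-random member with probability $r/|\Omega_0|$.
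\end{lemma}
\begin{proof}
Choose a power of two $\kappa$ and an integer $j$ with $\theta-\varepsilon<(1-1/\kappa)^j<\theta$. Let $p$ be a large power of two and let $\mathcal K$ be as in Lemma~\ref{Denniston}. Let $\Omega$ consist of the $j$-tuples of points of $PG(2,p)$, and $\Omega_0$ of those with no entry in $\mathcal K$. Let $\mathcal F$ consist of all products of $j$ lines. Take $\mu$ uniform on $\mathcal F$, and $\nu$ uniform on the products of lines missing $\mathcal K$.
\end{proof}

\begin{proposition}\label{twotypes}
Let $c>1$ and $\varepsilon>0$. There are covering graphs of arbitrarily large order $m$ with at most $m/2$ loops, maximum degree at most $(c+\varepsilon)\sqrt m$ and average degree at most $(\gamma(c)+\varepsilon)\sqrt m$.
\end{proposition}
\begin{proof}
If $c\le c_1$, take $\Pi_p$. Otherwise, by Lemma~\ref{gammaprop}, it suffices to prove the statement with $c-\varphi(x)$ in place of $\gamma(c)$, for each $x\in[x_0,1/c)$. For such $x$ we have $0<\varphi(x)\le\psi(x)$. Put
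$$
a=\frac{c\,\varphi(x)}{\psi(x)},\qquad \ell=a+x-c=\frac{(c-x)(1-cx)}{2cx-1-x^2},\qquad\lambda=\frac a\ell,\qquad\theta=\frac{\ell^2}{ax}.
$$
Then $0<\ell<a\le c<1/x$ and $\ell^2=a(a+x-1/x)$. Consequently $\lambda>1$ and
\begin{equation}\label{param}
\theta\lambda^2=a/x,\qquad\theta\lambda=\ell/x\le1,\qquad1-\theta=(1/x-a)/x>0.
\end{equation}
Apply Lemma~\ref{family} with a very small error, and put $\theta'=|\Omega_0|/|\Omega|$ and $\lambda'=(1-\theta'\lambda)/(1-\theta')$. Since $1<\lambda<1/\theta'$, some convex combination $\mu'$ of $\mu$ and $\nu$ contains each element of $\Omega_0$ with probability $\lambda r/|\Omega|$, and each other element with probability $\lambda'r/|\Omega|$.

Let $q$ be a large prime and $q_0$ a prime with $q_0\sim\lambda q$. For $g\in\Omega$, let $X_g$ be a copy of the point set of $PG(2,q_0)$ if $g\in\Omega_0$, and of $PG(2,q)$ otherwise. Let $X$ be the disjoint union of the $X_g$. Call a subset of $X$ \emph{large} if, for some $S\in\mathcal F$, it contains a line of $X_g$ for every $g\in S$. Any two large sets intersect.

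We define a random bipartite graph between two copies of $X$. In each plane $X_g$ of each copy, fix a point and label the lines through it by independent random members of $\mathcal F$. The labels have distribution $\mu$ if $g\in\Omega_0$, and $\mu'$ otherwise. For an ordered pair $(g,g')$, let $\mathcal A$ be the set of lines in the first copy of $X_g$ whose label contains $g'$. Let $\mathcal A'$ be the set of lines in the second copy of $X_{g'}$ whose label contains $g$. Choose $\max\{|\mathcal A|,|\mathcal A'|\}$ pairs of lines, one from each of these two planes, so that every member of $\mathcal A\cup\mathcal A'$ is used. Join the two lines of each pair completely. Every point lies on a labelled line, so after this is done for all $(g,g')$, every neighbourhood is large. Finally, apply independent uniformly random collineations to all planes, so that the vertices of a plane have equal expected degrees.

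The variables $|\mathcal A|$ and $|\mathcal A'|$ are binomial. Both have mean $\lambda rq/|\Omega|+o(q)$ if $g$ or $g'$ is in $\Omega_0$, and $\lambda'rq/|\Omega|+o(q)$ otherwise. Their maximum has the same mean up to $o(q)$. Summing over $g'$, we find that a vertex of $X_g$, in either copy, has expected degree
$$
(\theta'\lambda+1-\theta'+o(1))rq\ \text{ if } g\in\Omega_0,\qquad(\theta'\lambda^2+1-\theta'\lambda+o(1))rq\ \text{ if } g\notin\Omega_0.
$$
Also $|X|\sim(\theta'\lambda^2+1-\theta')|\Omega|q^2$. Fix a large $q$. By \eqref{param}, the following hold up to arbitrarily small errors. The two expected degrees, divided by $\sqrt{|X|}$, are at most $x+1/x-c$ and $c$, and the first type makes up a proportion $ax$ of $X$. Note that $x+1/x-c<c$ and
$$
ax(x+1/x-c)+(1-ax)c=c-\varphi(x).
$$

Now take the vertex set $V(\Pi_p)\times X$ for a large prime $p$. For each edge $vv'$ of $\Pi_p$, place an independent copy of the random bipartite graph between $\{v\}\times X$ and $\{v'\}\times X$; for a loop, identify its two sides. If $v''$ is a common neighbour of $v$ and $v'$, then any two vertices over $v$ and $v'$ have large neighbourhoods in $\{v''\}\times X$. So we obtain a covering graph, with at most $(p+1)|X|$ loops. Each degree is a sum of $p+1$ independent bounded variables. By Hoeffding's inequality, with high probability all degrees are within $o(p)$ of their means.
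\end{proof}

\section{From covering graphs to $K_k$-saturated graphs}\label{transfer}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:transfer}
For every $C>0$ there is $m_0$ with the following property. Let $Y$ be a fixed covering graph of order $m\ge m_0$ and maximum degree at most $C\sqrt m$. Let $W$ be a core of $Y$ containing at least $m/C$ vertices without loops. Then, as $n\to\infty$, there is a $K_k$-saturated graph of order $N\le n$, $N\sim n$, whose vertex set is partitioned into classes $V_y$, $y\in V(Y)$, of equal size, such that every vertex of $V_y$ has degree
$$
\Big(\frac{\deg_Y(y)}{\sqrt m}+o(1)\Big)\sqrt{tN}.
$$
If every edge and loop of $Y$ meets $W$, then $\bigcup_{y\notin W}V_y$ is an independent set.
\end{theorem}

\subsection{A triangle-free graph on $s^6$ vertices}

Let $s\ge16$ be a power of $2$. Write $\bar a=a^{s^2}$ for $a\in\F_{s^4}$, and $\tr(x)=x+x^s$ for $x\in\F_{s^2}$. The set $\Sigma=\{x\in\F_{s^2}:\tr(x)=1\}$ is an additive coset of $\F_s$ different from $\F_s$. For $u=(a,b)$ and $v=(a',b')$ in $\F_{s^4}^2$, put
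$$
\pi(u)=a+\bar a,\qquad[u,v]=ab'+a'b.
$$
The map $\pi$ is $\F_{s^2}$-linear, with kernel $U=\F_{s^2}\times\F_{s^4}$. Let $B$ be the graph on $\{u:\pi(u)=1\}$ in which $u$ and $v$ are adjacent if $[u,v]\in\Sigma$. It has $s^6$ vertices, has no loops, and is $s^3$-regular. Geometrically, $B$ keeps a bipartite graph on each line of a generalised quadrangle. This way of avoiding triangles is used, with random bipartitions, by Conlon \cite{C17}.

For $d\in U\setminus\{0\}$, taken up to a factor in $\F_s^*$, let $Q_d=\{u\in V(B):[u,d]\in\F_s\}$. Let $\mathcal Q$ be the indexed family of the non-empty sets $Q_d$. Call a pair of vertices \emph{free} if they are at distance at least $3$ in $B$ and lie together in exactly one member of $\mathcal Q$. The next lemma locates the pairs without a common neighbour.

\begin{lemma}\label{base}
The following statements hold.\\
{\rm (1)} The graph $B$ is triangle-free.\\
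{\rm (2)} Two vertices without a common neighbour lie together in a member of $\mathcal Q$.\\
{\rm (3)} Each vertex lies in $s^2+s+1$ members of $\mathcal Q$. One has size $s^4$ and the others have size $s^3$.\\
{\rm (4)} For $Q\in\mathcal Q$, each component of $B[Q]$ is complete bipartite or a single vertex.\\
{\rm (5)} For $u\in Q\in\mathcal Q$, all but at most $4|Q|/s$ vertices of $Q$ form a free pair with $u$.
\end{lemma}
\begin{proof}
If $\Delta=[u,v]\ne0$, then every $w\in\F_{s^4}^2$ satisfies
\begin{equation}\label{cramer}
w=\big([w,v]u+[w,u]v\big)/\Delta.
\end{equation}

(1) If $u,v,w$ form a triangle, applying $\pi$ to \eqref{cramer} gives $\Delta=[w,v]+[w,u]\in\F_s$. This is impossible for $\Delta\in\Sigma$.

(2) Consider the $\F_s$-linear map $U\to(\F_{s^4}/\F_s)^2$ given by $d\mapsto([u,d],[v,d])$. Both spaces have dimension $6$, and $V(B)$ is a coset of $U$. If the map is bijective, then $u$ and $v$ have a common neighbour. Otherwise $u,v\in Q_d$ for a non-zero $d$ in its kernel.

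(3) The vectors $d=(d_1,d_2)\in U$ with $[u,d]\in\F_s$ form an $\F_s$-space of dimension $3$, and those with $d_1=0$ form a subspace of dimension $1$. If $d_1\ne0$, then $Q_d$ consists of the $s^3$ vertices
\begin{equation}\label{Qd}
\big(a,(i+ad_2)/d_1\big),\qquad a+\bar a=1,\quad i\in\F_s.
\end{equation}
If $d_1=0$, the conditions $ad_2\in\F_s$ and $a+\bar a=1$ determine $a$, so $Q_d=\{a\}\times\F_{s^4}$.

(4) In the notation \eqref{Qd}, we have $[u,v]=E/d_1$ with $E=ai'+a'i$ and $E+\bar E=i+i'$. So $u$ and $v$ are adjacent exactly when $i=i'$ and $\tr(i(a+a')/d_1)=1$. Fix $a_0$ with $a_0+\bar a_0=1$ and label $u$ by $(i,\tr(i(a+a_0)/d_1))$. Then adjacency means that the labels differ by $(0,1)$. In $\{a\}\times\F_{s^4}$, label $(a,b)$ by the coset $ab+\F_s$; adjacency means that the labels differ by $\Sigma$. This proves (4), and shows that all degrees in $B[Q]$ are at most $s$.

(5) Suppose that $\Delta\ne0$, and put $\alpha=\pi(u/\Delta)$ and $\alpha'=\pi(v/\Delta)$. By \eqref{cramer}, the vertices $u,v$ have a common neighbour only if $1\in\alpha\Sigma+\alpha'\Sigma$. The kernel in (2) consists of the vectors $(ju+j'v)/\Delta$ with $j,j'\in\F_s$ and $j\alpha+j'\alpha'=0$. So $u,v$ lie in two members of $\mathcal Q$ only if $\alpha=\alpha'=0$.

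If $u=(a,b)$ and $v=(a,b+x)$ with $x\ne0$, then $\alpha=\alpha'=1/x+1/\bar x$. Either event forces $\alpha\in\F_s$, which holds for fewer than $s^3$ values of $x$. Adding $u$ and its neighbours, we obtain (5) when $|Q|=s^4$.

Now let $Q$ be as in \eqref{Qd}. Discard the at most $s^2+2s$ vertices $v$ which have $i'=0$, have $a'=a$, or are adjacent to $u$. For the others, $E\ne0$ and $x=a+a'\in\F_{s^2}^*$. Using $\bar a=a+1$ and $\bar a'=a'+1$, we compute
$$
(\alpha,\alpha')=\frac{d_1x}{E\bar E}\,(i,i')\ne(0,0),\qquad E\bar E=(i+i')^2a\bar a+(i+i')ix+i^2x^2.
$$
A common neighbour therefore forces $\tr(E\bar E/(d_1x))=i+i'$. For fixed $i'$ this has the form $\tr(e_1/x+e_2x)=e_3$, where $e_1=(i+i')^2a\bar a/d_1$ and $e_2=i^2/d_1$ are not both zero. Multiplying by $x^s$ gives a non-trivial polynomial equation of degree at most $2s$. So at most $2s^2$ further vertices are excluded.
\end{proof}

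\subsection{A $K_k$-free graph with the required degrees}

Let $Y$ and $W$ be as in Theorem~\ref{thm:transfer}. Every vertex of $Y$ has degree at least $\sqrt m/C$, which we may assume to be at least $97$. Choose $23$ loopless vertices of $W$ independently at random. The probability that two of them are equal or adjacent, or that three have a common neighbour, is $O(m^{-1/2})$. So we can fix an independent set $Z\subset W$ of $23$ loopless vertices such that each vertex of $Y$ has at most two neighbours in $Z$. From now on, implied constants may depend on $Y$ and $k$.

Let $s$ be the largest power of $2$ not exceeding $n^{31/190}$, and let $q$ be the largest prime with $N=tms^6q^2\le n$. Then $N\sim n$, and $q^{15}\le s\le q^{16}$ for large $n$.

Choose disjoint sets $\Lambda_y\subset\F_q$, $y\in V(Y)$, of size $\lfloor q/m\rfloor$. Since $\lfloor q/m\rfloor^{97}\ge s^6$, we can choose elements $\lambda(u,y,y')\in\Lambda_y$, for $u\in V(B)$ and adjacent $y,y'$, such that for each $y$ the map $u\mapsto(\lambda(u,y,y'))_{y'}$ is injective.

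Let $\Xi=V(Y)\times\{1,\dots,t\}\times\F_q^2$. The graph $G_0$ has vertex set $V(B)\times\Xi$. We call $u$ the \emph{base} and $y$ the \emph{type} of a vertex $(u,y,i,x)$. A \emph{cell} is the set of vertices with a given base and type, and $V_y$ is the set of vertices of type $y$. Two vertices $(u,y,i,x)$ and $(u',y',i',x')$ are joined
\begin{itemize}
\item by an \emph{inner edge} if $u=u'$, $y=y'\in W$ and $i\ne i'$;
\item by a \emph{cross edge} if $u,u'$ are adjacent in $B$, $y,y'$ are adjacent in $Y$, and
\begin{equation}\label{cross}
\big(x_1+\lambda(u',y',y)x_2\big)+\big(x_1'+\lambda(u,y,y')x_2'\big)=ii'.
\end{equation}
\end{itemize}
A vertex of type $y$ has degree $ts^3q\deg_Y(y)+O(q^2)$, and $\sqrt{tN}=ts^3q\sqrt m$. So $G_0$ has the degrees required in Theorem~\ref{thm:transfer}, and we may still add $O(s^3)$ edges at each vertex.

\begin{lemma}\label{G0}
The graph $G_0$ is $K_k$-free, and each of its open pairs lies in $Q\times\Xi$ for some $Q\in\mathcal Q$.
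\end{lemma}
\begin{proof}
As $B$ is triangle-free, a clique meets at most two cells. Its vertices in one cell have distinct values of $i$. If it had two vertices in each of two cells, the alternating sum of four equations \eqref{cross} would give $(i_1-i_2)(i_1'-i_2')=0$ in $\F_q$, which is false. So a clique has at most $t+1$ vertices.

Consider two vertices with bases $u,u'$ and types $y,y'$, where no member of $\mathcal Q$ contains both $u$ and $u'$. By Lemma~\ref{base}, $u\ne u'$ and they have a common neighbour $w$. There is a common neighbour $y''$ of $y$ and $y'$ with $\lambda(u,y,y'')\ne\lambda(u',y',y'')$. If $y\ne y'$, any common neighbour in $W$ will do. If $y=y'$, we use injectivity. Here too we may take $y''\in W$: since $W$ is a core, $y$ has at least $\sqrt m/C\ge97$ neighbours in $W$, and we choose the elements $\lambda$ so that these coordinates alone determine $u$. For each $j$, the two equations \eqref{cross} now have a common solution $(w,y'',j,x'')$. These $t$ vertices form a clique.
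\end{proof}

\subsection{Independent sets covering the open pairs}

Partition each $Q\in\mathcal Q$ into parts of size $s^3$. A \emph{piece} of $Q$ is a set $R\times\{\xi\}$, where $R$ is a part and $\xi\in\Xi$. A \emph{support} of $Q$ is a union of one or two pieces of $Q$.

\begin{lemma}\label{indep}
Every support $T$ has at most $q^9$ subsets, each independent in $G_0$, such that every non-adjacent pair in $T$ lies in one of them.
\end{lemma}
\begin{proof}
Classify a vertex $(u,\xi)\in T$ of type $y$ by $\xi$, by the component and side of $u$ in $B[Q]$, and by the values $\lambda(u,y,y')$ for the at most two types $y'$ occurring in $T$. Each component of $B[Q]$ gives at most $4q^2$ classes. There is no cross edge inside a class, and two classes are joined either by all possible cross edges or by none.

For each component, choose uniformly at random two of its classes, possibly equal, with no cross edge between them. The union of all chosen classes spans only inner edges, and these form a matching. Delete a random end of each. A given non-adjacent pair lies in the resulting independent set with probability at least $\frac14(16q^4)^{-2}$. Since $|T|\le2q^{48}$, with high probability $q^9$ independent trials cover all such pairs.
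\end{proof}

Let $\operatorname{tp}(T)$ be the set of types occurring in $T$. A \emph{task} is a tuple $\omega=(Q,T,S,z,A)$, where $T$ is a support of $Q\in\mathcal Q$, $S$ is one of the sets given by Lemma~\ref{indep} for $T$, $z\in Z\setminus\operatorname{tp}(T)$, and $A\subset Z$ has at most four elements. Next we reserve some vertices of $B$ for each task.

\begin{lemma}\label{reserve}
There are pairwise disjoint sets $R_\omega\subset Q$, one for each task $\omega=(Q,T,S,z,A)$, with $|R_\omega|\le2q$, such that for all $u,u'\in Q$ some $w\in R_\omega$ forms free pairs with both $u$ and $u'$.
\end{lemma}
\begin{proof}
A given $Q$ occurs in $O((|Q|/s^3)^2q^{13})$ tasks. Assign each vertex $w$ of $B$ independently to at most one task, choosing each task with $w\in Q$ with probability $q/|Q|$. By Lemma~\ref{base}(3), these probabilities sum to $O(q^{14}/s)<1$. Each $|R_\omega|$ has mean $q$, and exceeds $2q$ with probability at most $e^{-q/3}$. By Lemma~\ref{base}(5), at least half of $Q$ forms free pairs with both $u$ and $u'$, and $R_\omega$ misses this half with probability at most $e^{-q/2}$. The number of events to avoid is polynomial in $q$.
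\end{proof}

\subsection{Closing the open pairs}

For each task $\omega=(Q,T,S,z,A)$ and each $w\in R_\omega$, call the $t$-clique $\{(w,z,i,0):1\le i\le t\}$ a \emph{hub} with task $\omega$. Distinct hubs have distinct bases. We join all vertices of this hub to a vertex $v\in S$ if $w$ and the base of $v$ form a free pair. When $v$ itself belongs to a hub, with task $(Q',T',S',z',A')$, we require in addition that
\begin{itemize}
\item[(a)] $\operatorname{tp}(T')\cap Z\subset A$;
\item[(b)] $z\notin A'\cup\operatorname{tp}(T')$, and $z$ has no neighbour in $\operatorname{tp}(T')$;
\item[(c)] $T\cap T'=\emptyset$ if $Q=Q'$.
\end{itemize}
We write $h\to v$ for such a \emph{new edge} from a hub vertex $h$. By (b), no edge receives both directions. Let $G_1$ be $G_0$ together with the new edges.

\begin{lemma}\label{free}
The graph $G_1$ is $K_k$-free.
\end{lemma}
\begin{proof}
We claim that a triangle containing a new edge consists of two vertices $h,h'$ of one hub and a vertex $v$ with $h\to v$ and $h'\to v$. Then a clique containing a new edge $h\to v$ lies in the union of $\{v\}$ and the hub of $h$, and the lemma follows from Lemma~\ref{G0}. For a hub vertex $a$, denote its task by $(Q_a,T_a,S_a,z_a,A_a)$.

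The bases of the ends of a new edge are at distance at least $3$ in $B$. So no triangle has exactly one new edge.

Suppose that $ab$ and $ac$ are new and $bc$ is an edge of $G_0$. We cannot have $a\to b$ and $a\to c$, because $S_a$ is independent. If $b\to a\to c$, then by (b) the types of $b$ and $c$ are neither equal nor adjacent, a contradiction. If $b\to a$ and $c\to a$, then the types of $b$ and $c$ lie in $Z$. Hence $bc$ is an inner edge, and $b,c$ belong to the same hub, as claimed.

Suppose that all three edges are new. If $a\to b\to c\to a$, then $z_a\in\operatorname{tp}(T_c)\cap Z\subset A_b$ by (a), which contradicts (b) for $a\to b$. Otherwise we may assume that $a\to b$, $a\to c$ and $b\to c$. The bases of $b$ and $c$ form a free pair lying in both $Q_a$ and $Q_b$, so $Q_a=Q_b$. Now $c\in T_a\cap T_b$ contradicts (c).
\end{proof}

Call a pair \emph{exceptional} if it consists of a hub vertex $h$ and a vertex of $T_h$.

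\begin{lemma}\label{exceptional}
Every new edge and every open pair of $G_1$ is exceptional. Each vertex lies in $O(s^3)$ exceptional pairs.
\end{lemma}
\begin{proof}
New edges are exceptional by definition. Suppose that $v,v'$ is an open pair of $G_1$ which is not exceptional. It is open in $G_0$, so it lies in some $Q\times\Xi$. Let $T$ be the union of the pieces of $Q$ containing $v$ and $v'$, and choose $S\ni v,v'$ by Lemma~\ref{indep}.

Let $A$ be the union of the sets $\operatorname{tp}(T_h)\cap Z$ over the hub vertices $h\in\{v,v'\}$. Then $|A|\le4$ and (a) holds. For each such $h$, condition (b) excludes at most $4+2+4$ elements of $Z$, and $\operatorname{tp}(T)$ excludes at most two more. Since $|Z|=23$, some $z\in Z$ remains. Condition (c) holds as well. Indeed, if $v$ is a hub vertex with $Q_v=Q$, then $v\notin T_v$ because $z_v\notin\operatorname{tp}(T_v)$, and $v'\notin T_v$ because the pair is not exceptional. As $T_v$ is a union of pieces of $Q$, it misses $T$. By Lemma~\ref{reserve}, some hub with task $(Q,T,S,z,A)$ is joined to both $v$ and $v'$. So the pair is closed, a contradiction.

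For the count, note that $|T_h|\le2s^3$. A given vertex lies in $O(s^2q^2)$ supports, each support occurs in $O(q^9)$ tasks, and each task has at most $2q$ hubs. So the vertex lies in $T_h$ for only $O(s^2q^{12})=O(s^3)$ hub vertices $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Add edges to $G_1$ until it is a maximal $K_k$-free graph $G$. Only open pairs of $G_1$ can be added. By Lemma~\ref{exceptional}, every edge of $G$ outside $G_0$ is exceptional, so each degree exceeds that in $G_0$ by $O(s^3)=o(\sqrt N)$. Inner edges and exceptional pairs always contain a vertex whose type is in $W$. The same is true of cross edges if every edge and loop of $Y$ meets $W$.
\end{proof}

\section{Asymptotics of $F_k(n,D)$}\label{final}

We first treat degrees much larger than $\sqrt n$. The covering graph used here is a polarity graph with extra copies of its points, in the spirit of the constructions in \cite{ER,ERS}.

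\begin{theorem}\label{thm:large}
Let $k\ge3$. If $D/\sqrt n\to\infty$ and $D/n\to0$, then
$$
F_k(n,D)=(k-2+o(1))\,\frac{n^2}{D}.
$$
\end{theorem}
\begin{proof}
The lower bound is Proposition~\ref{lowlarge}. Fix a positive integer $b$, and put $\varepsilon=1/b$ and $c=\sqrt{b+1}$. Let $W=V(\Pi_p)$. Form $Y$ from $\Pi_p$ by adding, for each $v\in W$, $b$ new vertices joined to the neighbours of $v$ in $W$. Then $Y$ is a covering graph of order $m=c^2(p^2+p+1)$ with core $W$, and every edge meets $W$. Fix $p$ so large that Theorem~\ref{thm:transfer} applies, and that the degrees in $W$ and outside $W$ are less than $(1+\varepsilon)c\sqrt m$ and $(1+\varepsilon)\sqrt m/c$, respectively.

Since $n/D\to\infty$, Theorem~\ref{thm:transfer} gives a $K_k$-saturated graph whose order $N$ satisfies
$$
\sqrt N\sim(1+\varepsilon)^3c\sqrt t\,n/D.
$$
Its maximum degree is at most $(1+\varepsilon)c\sqrt{tN}$. It has an independent set $L$ of size $N/(1+\varepsilon)$ whose vertices have degree at most $(1+\varepsilon)\sqrt{tN}/c$. Note that $N=o(n)$.

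Blow up the vertices of $L$ as equally as possible to reach order $n$. The result is $K_k$-saturated by Lemma~\ref{blowup}. Its maximum degree is at most
$$
(1+o(1))\frac n{|L|}(1+\varepsilon)c\sqrt{tN}=(1+o(1))\frac D{1+\varepsilon}<D.
$$
As $L$ is independent, its vertices and their copies keep their degrees. Hence the number of edges is at most
$$
(1+\varepsilon)n\sqrt{tN}/c+O(N^{3/2})=\big((1+\varepsilon)^4+o(1)\big)\frac{tn^2}D.
$$
Since $b$ is arbitrary, the theorem follows.
\end{proof}

It remains to treat degrees of order $\sqrt n$.

\begin{theorem}\label{thm:critical}
Let $k\ge3$ and $c>1$. If $D/\sqrt{(k-2)n}\to c$, then
$$
F_k(n,D)=\Big(\frac{\gamma(c)}2+o(1)\Big)\sqrt{k-2}\;n^{3/2}.
$$
\end{theorem}
\begin{proof}
The lower bound is Proposition~\ref{lowcritical}. Fix $\varepsilon>0$ with $c'=c-2\varepsilon>1$. Take a large covering graph $Y$ from Proposition~\ref{twotypes} for $c'$ and $\varepsilon$, and apply Theorem~\ref{thm:transfer} with $W=V(Y)$. This gives a $K_k$-saturated graph of order $N\le n$, $N\sim n$, with maximum degree at most $(c-\varepsilon+o(1))\sqrt{tn}$ and average degree at most $(\gamma(c')+\varepsilon+o(1))\sqrt{tn}$.

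Choose $n-N$ of its vertices at random and duplicate them. By Hoeffding's inequality, with high probability every vertex has $o(\sqrt n)$ chosen neighbours. So both bounds on the degrees persist, and the graph remains saturated by Lemma~\ref{blowup}. Finally, let $\varepsilon\to0$ and use the continuity of $\gamma$.
\end{proof}

\begin{remark}\rm
For $c\ge\sqrt3$, Theorem~\ref{thm:critical} reads
$$
F_k(n,D)\sim\frac{tn^2}D-\frac{t^2n^3}{2D^3},
$$
and by Theorem~\ref{thm:large} this formula holds throughout $\sqrt{3tn}\le D=o(n)$. In contrast, for $1<c\le2\cos(2\pi/9)$, nearly regular graphs are asymptotically optimal. We do not determine for which $D=(1+o(1))\sqrt{tn}$ a $K_k$-saturated graph exists. Whenever one does, counting paths of length two shows that it has $(\frac12+o(1))\sqrt t\,n^{3/2}$ edges.
\end{remark}

\end{document}
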